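\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\HH}{\mathfrak H}
\newcommand{\KK}{\mathfrak K}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{Sharp forms of the operator-valued triangle equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two Hilbert space operators satisfy $X=U|X|$ and $Y=U|Y|$ with one partial isometry $U$ as soon as $|X+Y|^2\geq(|X|+|Y|)^2$, and we prove a sharp quantitative form of this fact. This strengthens a theorem of Ando and Hayashi. No smaller power can replace the square. For three or more summands their theorem is false, and we determine exactly for which values of $\sum|X_i|$ it remains true. We also find the largest $c$ for which $|\sum X_i|\geq c\sum|X_i|$ has a nonzero solution.
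\end{abstract}

\section{Introduction}

Thompson~\cite{T1} proved that the absolute value $|X|=(X^*X)^{1/2}$ of matrices obeys the triangle inequality up to unitary conjugations, and in~\cite{T2} he settled the case of equality by a trace argument. (See~\cite{AAP} for the inequality in infinite dimensions and~\cite{BZ} for a recent survey.) Ando and Hayashi~\cite{AH} found an equality theorem which needs no trace: bounded operators on a Hilbert space satisfy $|X+Y|=|X|+|Y|$ if and only if $X=U|X|$ and $Y=U|Y|$ for a partial isometry $U$. Later Aramba\v{s}i\'c and Raji\'c~\cite{AR} carried this over to Hilbert $C^*$-modules, where the condition reads $\langle x,y\rangle=|x||y|$, and Zhang~\cite{Z} obtained an analogue for the quadratic symmetric modulus.

These results on operators treat two summands and assume exact equality. For matrices neither restriction is needed, since the trace argument applies whenever $|\sum X_i|\geq\sum|X_i|$. For operators even the passage from two summands to three is unclear. Induction is not available, because $|X+Y|\leq|X|+|Y|$ is false in general.

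This leads to the following problem. Let us call $X_1,\dots,X_n$ \emph{aligned} if $X_i=U|X_i|$ for all $i$ with a single partial isometry $U$. Does alignment follow from one half of the triangle equality, is it stable under small errors, and does it follow for more than two summands? We answer all three questions.

For two operators, let $U$ be the polar factor of $X+Y$, and let $\delta$ be the least nonnegative number with $|X+Y|^2\geq(|X|+|Y|)^2-\delta I$. Our main result (Theorem~\ref{main}) is the pair of inequalities
$$
\bigl\|X^*Y-|X||Y|\bigr\|^2\leq\delta\,\|X\|\,\|Y\|,\qquad
\bigl|X-U|X|\bigr|^2\leq2\sqrt{\delta}\,|X|.
$$
The constants and the exponent of $\delta$ are optimal. The case $\delta=0$ already contains the theorem of~\cite{AH}. Moreover, $|X+Y|^p\geq(|X|+|Y|)^p$ forces alignment exactly when $p\geq2$ (Theorem~\ref{sharp}).

For $n\geq3$ the triangle equality does not imply alignment. More precisely, let $S\geq0$ have singular values $s_1\geq s_2\geq\cdots$. Then all solutions of $|\sum X_i|=\sum|X_i|=S$ are aligned if and only if $\sum_k(k^2s_k)^{-1}=\infty$ (Theorem~\ref{many}). Finally, the largest $c$ for which $|\sum X_i|\geq c\sum|X_i|$ has a nonzero solution is
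$$
c_2=\Bigl(\frac12+\frac{7\sqrt3}{24}\Bigr)^{1/2}=1.0025\ldots,\qquad
c_n=\frac{n}{2\sqrt{n-1}}\quad(n\geq3)
$$
(Theorem~\ref{const}). (For $n\geq3$ this is the reciprocal of Kesten's spectral radius~\cite{Ke} for the $n$-regular tree.)

From~\cite{AH} we take the idea of studying $|X|(V^*W-I)|Y|$, where $V,W$ are the polar factors of $X,Y$. We do not use the theorem proved there. Other borrowed ideas are indicated where they occur.

\section{Main Results}

Throughout, $\HH$ is an infinite dimensional complex Hilbert space, $B(\HH)$ is the algebra of bounded operators on it, and $n\geq2$. We write $\RE T=(T+T^*)/2$, $\sigma(T)$ for the spectrum, $T_+$ for the positive part of a selfadjoint $T$, and $\xi\xi^*$ for the operator $x\mapsto\langle x,\xi\rangle\xi$. The singular values of $T$ are $s_k(T)=\inf\{\|T-T'\|:\operatorname{rank}T'<k\}$. Our examples act between spaces such as $\mathbb C^d\otimes\HH$ and $\HH\oplus\ell^2$, which we identify with $\HH$ by unitaries.

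If $X_i=U|X_i|$ with a partial isometry $U$, then $U$ is isometric on $\ran|X_i|$, so $U^*U|X_i|=|X_i|$. Hence aligned operators satisfy $X_i^*X_j=|X_i||X_j|$ for all $i,j$, and therefore $|\sum X_i|=\sum|X_i|$.

We call a selfadjoint operator $\Delta$ \emph{$n$-hollow} if there are orthogonal projections $E_1,\dots,E_n$ with $\sum E_i=I$ and $E_i\Delta E_i=0$ for all $i$. Part (ii) of the first lemma is Hoffman's bound~\cite{Ho} from graph colouring.

\begin{lem}\label{hollow}
Let $\Delta$ be selfadjoint.
\begin{enumerate}
\item[(i)] $\Delta$ is $n$-hollow if and only if $\sum_{k=0}^{n-1}\Omega^k\Delta\Omega^{-k}=0$ for a unitary $\Omega$ with $\Omega^n=I$. The $E_i$ may be taken to be the spectral projections of $\Omega$.
\item[(ii)] If $\Delta$ is $n$-hollow and $\Delta\geq-\beta I$, then $\Delta\leq(n-1)\beta I$.
\item[(iii)] If $\Delta$ is a matrix with spectrum $\{(n-1)\beta,-\beta\}$, where $\beta>0$, then $\Delta\otimes I_{\HH}$ is $n$-hollow.
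\end{enumerate}
\end{lem}

\begin{proof}
For $\Omega=\sum_je^{2\pi ij/n}E_j$ the sum in (i) equals $n\sum_jE_j\Delta E_j$. This proves (i), and (ii) follows from $\Delta=-\sum_{k=1}^{n-1}\Omega^k\Delta\Omega^{-k}$. In (iii) both eigenspaces of $\Delta\otimes I$ are isomorphic to $\HH$. Split the negative one into $n-1$ copies of $\HH$, and let $\Omega$ permute the resulting $n$ copies cyclically.
\end{proof}

\begin{lem}\label{build}
Let $P,Q$ be operators defined on a common Hilbert space, and suppose that $\Delta=P^*P-Q^*Q$ is $n$-hollow with projections $E_i$. Then the operators $X_i=PE_iQ^*$ satisfy $|X_i|=QE_iQ^*$ and
$$
\sum X_i=PQ^*,\qquad\sum|X_i|=QQ^*,\qquad
X_i^*X_j-|X_i||X_j|=QE_i\Delta E_jQ^*.
$$
\end{lem}

\begin{proof}
We have $X_i^*X_j=(QE_iQ^*)(QE_jQ^*)+QE_i\Delta E_jQ^*$. For $i=j$ this gives $|X_i|=QE_iQ^*$, and the rest follows.
\end{proof}

For example, take $P=[\,I\ \ 2^{-1/2}I\,]$ and $Q=[\,I\ \ 0\,]$ on $\HH\oplus\HH$. Then $\Delta$ has eigenvalues $1$ and $-1/2$, so it is $3$-hollow, and we obtain
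$$X_1+X_2+X_3=|X_1|+|X_2|+|X_3|=I.$$
If the $X_i$ were aligned, then $U=I$ and $(P-Q)E_iQ^*=0$. Each $E_i$ would then commute with the projection $E$ onto the second summand, and $0=EE_i\Delta E_iE=\frac12EE_i$ for all $i$. This is impossible. Thus the theorem of~\cite{AH} fails for three operators.

The next lemma goes in the opposite direction.

\begin{lem}\label{gram}
Let $X_i=V_iA_i$ $(1\leq i\leq n)$ and $\sum X_i=UZ$ be polar decompositions in $B(\HH)$, and put $S=\sum A_i$. There are operators $P,Q:\HH^n\to\HH^2$ such that
$$
PQ^*=Z\oplus0,\qquad QQ^*=S\oplus0,\qquad|X_i-UA_i|^2\leq\|P-Q\|^2A_i,
$$
and $\Delta=P^*P-Q^*Q$ has entries $A_i^{1/2}(V_i^*V_j-I)A_j^{1/2}$. In particular $\Delta$ is $n$-hollow. If $S$ is compact, so are $P$ and $Q$.
\end{lem}

\begin{proof}
Put $P_0=[\,V_1A_1^{1/2}\ \cdots\ V_nA_n^{1/2}\,]$, $Q_0=[\,A_1^{1/2}\ \cdots\ A_n^{1/2}\,]$ and
$$
P=\begin{pmatrix}U^*P_0\\(I-UU^*)P_0\end{pmatrix},\qquad
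Q=\begin{pmatrix}Q_0\\0\end{pmatrix}.
$$
The formulas for $PQ^*$, $QQ^*$ and $\Delta$ follow from $P_0Q_0^*=UZ$ and $P^*P=P_0^*P_0$. The diagonal entries of $\Delta$ vanish because $V_i^*V_iA_i^{1/2}=A_i^{1/2}$. Multiplying $P-Q$ on the left by the coisometry $[\,U\ \ I-UU^*\,]$ gives $P_0-UQ_0$. Hence $\|(V_i-U)A_i^{1/2}\|\leq\|P-Q\|$, which yields the inequality. The last assertion follows from $0\leq A_i\leq S$.
\end{proof}

We shall use Krein's extension theorem~\cite{Kr}: a symmetric contraction defined on a subspace of a Hilbert space extends to a selfadjoint contraction on the whole space. Part (i) below is an operator norm relative of the Powers--St{\o}rmer inequality~\cite{PS}.

\begin{lem}\label{krein}
Let $P,Q$ be operators between the same two Hilbert spaces, with $PQ^*\geq0$.
\begin{enumerate}
\item[(i)] $\|P-Q\|^2\leq2\|P^*P-Q^*Q\|$.
\item[(ii)] If $PQ^*\geq cQQ^*$ with $c>0$, then $Q=PR$ for some $0\leq R\leq c^{-1}I$.
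\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $FG^*$ is selfadjoint and $FF^*\leq GG^*$. Then $G^*x\mapsto F^*x$ is a symmetric contraction on $\ran G^*$. By Krein's theorem, $F=G\Gamma$ for a selfadjoint contraction $\Gamma$.

(i) This applies to $F=P-Q$ and $G=P+Q$, since $FG^*=PP^*-QQ^*$ and $GG^*-FF^*=4PQ^*$. Put $H=G^*G$ and $\Delta=P^*P-Q^*Q$. Then $H\Gamma+\Gamma H=G^*F+F^*G=2\Delta$, and so
$$
\RE(\Gamma^2H)=2\RE(\Gamma\Delta)-\Gamma H\Gamma\leq2\|\Delta\|I.
$$
If $F\neq0$, then $\|F\|^2$ is a nonzero point of $\sigma(F^*F)=\sigma(\Gamma H\Gamma)$, hence a point of $\sigma(\Gamma^2H)$. The spectrum lies in the closure of the numerical range, so $\|F\|^2\leq2\|\Delta\|$.

(ii) Take $F=2cQ-P$ and $G=P$. Then $FG^*$ is selfadjoint and $GG^*-FF^*=4c(PQ^*-cQQ^*)\geq0$. Put $R=(I+\Gamma)/(2c)$.
\end{proof}

\begin{lem}\label{key}
Let $A,B\geq0$, let $I+M$ be a contraction, and suppose that $-2\RE(AMB)\leq\delta I$ with $\delta\geq0$. Then $\|A^{1/2}MB^{1/2}\|^2\leq\delta$.
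\end{lem}

\begin{proof}
Put $K=A^{1/2}MB^{1/2}$ and assume $\kappa=\|K\|>0$. Choose unit vectors $\xi_k$ with $K^*K\xi_k-\kappa^2\xi_k\to0$, and put $w_k=B^{1/2}\xi_k$ and $x_k=Mw_k$. The $x_k$ are bounded. They are also bounded away from $0$ for large $k$, because $A^{1/2}x_k=K\xi_k$. Since $B^{1/2}M^*Ax_k=K^*K\xi_k$, we have
$$
\langle AMBx_k,x_k\rangle=\langle B^{1/2}x_k,K^*K\xi_k\rangle
=\kappa^2\langle x_k,w_k\rangle+o(1).
$$
On the other hand $\|w_k+x_k\|\leq\|w_k\|$, that is, $-2\RE\langle x_k,w_k\rangle\geq\|x_k\|^2$. Therefore $\delta\|x_k\|^2\geq\kappa^2\|x_k\|^2-o(1)$, and $\kappa^2\leq\delta$.
\end{proof}

\begin{thm}\label{main}
Let $X,Y\in B(\HH)$, let $X+Y=U|X+Y|$ be the polar decomposition, and put
$$\delta=\bigl\|\bigl((|X|+|Y|)^2-|X+Y|^2\bigr)_+\bigr\|.$$
Then
\begin{gather}
\bigl\|X^*Y-|X||Y|\bigr\|^2\leq\delta\,\|X\|\,\|Y\|,\label{one}\\
\bigl|X-U|X|\bigr|^2\leq2\sqrt\delta\,|X|,\qquad
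\bigl|Y-U|Y|\bigr|^2\leq2\sqrt\delta\,|Y|.\label{two}
\end{gather}
In particular, for each $p\geq2$, the operators $X,Y$ are aligned if and only if $|X+Y|^p\geq(|X|+|Y|)^p$.
\end{thm}

\begin{proof}
Let $X=VA$ and $Y=WB$ be the polar decompositions, and put $M=V^*W-I$. Then
$$
X^*Y-AB=AMB,\qquad(A+B)^2-|X+Y|^2=-2\RE(AMB).
$$
By Lemma~\ref{key} the operator $K=A^{1/2}MB^{1/2}$ has norm at most $\sqrt\delta$. Since $AMB=A^{1/2}KB^{1/2}$, we get \eqref{one}.

Now take $P,Q$ from Lemma~\ref{gram}. Here
$\Delta=\left(\begin{smallmatrix}0&K\\K^*&0\end{smallmatrix}\right)$,
so Lemma~\ref{krein}(i) gives $\|P-Q\|^2\leq2\sqrt\delta$. This proves \eqref{two}.

If $p\geq2$ and $|X+Y|^p\geq(A+B)^p$, then $\delta=0$ because $t^{2/p}$ is operator monotone. By \eqref{two}, $X$ and $Y$ are aligned. The converse was noted at the start of this section.
\end{proof}

The proof also works for operators with values in a second Hilbert space. Every Hilbert $C^*$-module can be represented by such operators, so \eqref{one} gives a quantitative form of the result of~\cite{AR} as well.

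The theorem also shows that the triangle equality itself is stable. Put $S=|X|+|Y|$, $\Theta=S-|X+Y|$ and $\varepsilon=\|\Theta\|$. Then $S^2-|X+Y|^2=S\Theta+\Theta S-\Theta^2$, so $\delta\leq2\|S\|\varepsilon$ and
\begin{equation}\label{three}
\bigl\|X-U|X|\bigr\|^4\leq8\|X\|^2\|S\|\,\varepsilon.
\end{equation}
Next we show that these statements cannot be improved.

\begin{thm}\label{sharp}
{\rm(i)} The constants $1$ in \eqref{one} and $2$ in \eqref{two} are best possible.

{\rm(ii)} For each $0<\delta<1$ there are $X,Y\in B(\HH)$ with $|X|+|Y|=I$ and $|X+Y|=\sqrt{1-\delta}\,I$ such that
$$
\max\bigl\{\|X-U|X|\|,\ \|Y-U|Y|\|\bigr\}\geq\delta^{1/4}/9
$$
for every $U\in B(\HH)$. Since here $\varepsilon\leq\delta$, the exponents of $\delta$ in \eqref{two} and of $\varepsilon$ in \eqref{three} are optimal, however $U$ is chosen.

{\rm(iii)} For each $0<p<2$ there are $X,Y\in B(\HH)$ such that $|X+Y|^p-(|X|+|Y|)^p$ is positive and invertible.
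\end{thm}

\begin{proof}
(i) Take $X=I$ and $Y=-tI$ with $t>1$, so that $\delta=4t$ and $U=-I$. Then \eqref{one} is an equality, and the first inequality in \eqref{two} reads $4\leq4\sqrt t$. Let $t\to1$.

(ii) Put $\lambda=\sqrt\delta$ and
$$
P=\begin{pmatrix}\sqrt{1-\lambda^2}&\lambda&0\\0&0&\sqrt\lambda\end{pmatrix},\qquad
Q=\begin{pmatrix}1&0&0\end{pmatrix}.
$$
The matrix $\Delta=P^*P-Q^*Q$ has eigenvalues $\lambda,\lambda,-\lambda$. The third basis vector $e_3$ is an eigenvector for $\lambda$, and a unit eigenvector $v$ for $-\lambda$ satisfies $|Qv|^2=(1+\lambda)/2$. Tensor everything with $I_\HH$, and let $\Omega$ be a selfadjoint unitary exchanging the two eigenspaces of $\Delta$. By Lemmas~\ref{hollow} and~\ref{build}, the operators
$$X=\tfrac12P(I+\Omega)Q^*,\qquad Y=\tfrac12P(I-\Omega)Q^*$$
satisfy $|X|+|Y|=I$ and $|X+Y|=\sqrt{1-\delta}\,I$.

Let $\Pi:\HH^2\to\HH$ be the second coordinate. Then $\Pi(X+Y)=0$ and $(\Pi X)^*h=\frac12\sqrt\lambda\,Q\Omega(e_3\otimes h)$. Since $\Omega$ maps $e_3\otimes\HH$ isometrically into $v\otimes\HH$, we have $\|\Pi X\|\geq\sqrt{\lambda/8}$. Let $\eta$ be the maximum in the statement. Then $\|X+Y-U\|\leq2\eta$, so $\|\Pi U\|\leq2\eta$. As $\|X\|\leq1$, this gives $\|\Pi X\|\leq3\eta$. Hence $\eta\geq\sqrt\lambda/9$.

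(iii) Put $r=2/p>1$. For $x>1$ and $0<\rho<1$ consider
$$
S_0=\begin{pmatrix}1&0\\0&x^{1/p}\end{pmatrix},\quad
H=\begin{pmatrix}1&\rho\\\rho&1\end{pmatrix},\quad
\Lambda=\begin{pmatrix}r&\rho\frac{x^r-1}{x-1}\\\rho\frac{x^r-1}{x-1}&rx^{r-1}\end{pmatrix}.
$$
Fix $\rho$, and take $x$ so large that $\det\Lambda<0$. Let $Z_t=(S_0^p+tH)^{1/p}$ for $t>0$. The divided difference formula for the derivative of a matrix function \cite[Theorem V.3.3]{B} gives $Z_t^2=S_0^2+t\Lambda+o(t)$. Thus
$$
D_t=S_0^{-1/2}(Z_t^2-S_0^2)S_0^{-1/2}=tS_0^{-1/2}\Lambda S_0^{-1/2}+o(t),
$$
and the coefficient of $t$ has positive trace and negative determinant. We can therefore fix $t$ so small that the eigenvalues $\alpha,-\beta$ of $D_t$ satisfy $0<\beta<\alpha$ and $\alpha^2\leq\beta$.

Let $Q=[\,S_0^{1/2}\ \ 0\,]:\mathbb C^2\oplus\mathbb C\to\mathbb C^2$. Use an orthonormal eigenbasis of $D_t$ in $\mathbb C^2$, and put
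$$
\Delta=\begin{pmatrix}\alpha&0&0\\0&-\beta&\gamma\\0&\gamma&\beta\end{pmatrix},\qquad
\gamma=\sqrt{\alpha^2-\beta^2}.
$$
Since $S_0\geq I$ and $\gamma^2\leq\beta(1-\beta)$, we have $Q^*Q+\Delta\geq0$. Let $P$ be its square root. Then $QQ^*=S_0$ and $|PQ^*|^2=S_0^2+S_0^{1/2}D_tS_0^{1/2}=Z_t^2$. The spectrum of $\Delta$ is $\{\alpha,-\alpha\}$. So Lemmas~\ref{hollow}(iii) and~\ref{build} give $X,Y$ with $|X|+|Y|=S_0\otimes I$ and $|X+Y|=Z_t\otimes I$. For these operators the difference in the statement is $tH\otimes I$.
\end{proof}

We turn to three or more summands. The criterion below is modelled on Nash-Williams' test~\cite{NW} for the recurrence of a network, applied to a binary tree with conductances $s_k$. The use of truncated traces is familiar from the theory of commutators in operator ideals~\cite{DFWW}.

\begin{thm}\label{many}
Let $n\geq3$, let $S\in B(\HH)$ be positive, and put $s_k=s_k(S)$. The following are equivalent, with the convention $1/0=\infty$.
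\begin{enumerate}
\item[(a)] $\displaystyle\sum_{k=1}^\infty\frac1{k^2s_k}=\infty$.
\item[(b)] All $X_1,\dots,X_n\in B(\HH)$ with $|\sum X_i|\geq\sum|X_i|=S$ are aligned.
\item[(c)] All $X_1,\dots,X_n\in B(\HH)$ with $|\sum X_i|=\sum|X_i|=S$ are aligned.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (b) implies (c).

Assume (a), and let the $X_i$ be as in (b). Then $s_k\to0$, so $S$ is compact. Take $P,Q,\Delta$ from Lemma~\ref{gram}, and let $E_i$ be the coordinate projections of $\HH^n$. The operator $F=P-Q$ is compact, and it suffices to show that $F=0$. We have
$$FQ^*\geq0,\qquad\Delta=F^*F+2\RE(Q^*F).$$
Put $f_k=s_k(F)$ and $\Phi_N=f_1^2+\dots+f_N^2$.

Fix $N$. Let $\mathfrak M$ be spanned by orthonormal eigenvectors for the $N$ largest eigenvalues of $F^*F$, together with such vectors for $Q^*Q$. Let $E$ be the projection onto $\sum_iE_i\mathfrak M$, and $E'$ the projection onto $\ran(FE)$. Both have rank at most $2nN$, and
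$$\|F(I-E)\|\leq f_N,\qquad\|Q(I-E)\|\leq\sqrt{s_N}.$$
Since $E$ commutes with every $E_i$, we have $\tr(E\Delta E)=0$. Consequently
\begin{align*}
\Phi_N\leq\tr(EF^*FE)&=-2\RE\tr(FEQ^*)\\
&=-2\tr(E'FQ^*E')+2\RE\tr\bigl(E'F(I-E)Q^*E'\bigr)\\
&\leq4nNf_N\sqrt{s_N}.
\end{align*}
If $F\neq0$, then all $\Phi_N$ and $s_N$ are positive, and for $N\geq2$
$$
\frac1{\Phi_{N-1}}-\frac1{\Phi_N}\geq\frac{f_N^2}{\Phi_N^2}\geq\frac1{16n^2N^2s_N}.
$$
Summing over $N$ contradicts (a). This proves (b).

Now suppose that the series in (a) converges. We construct three operators violating (c); for $n>3$ one adds zeros. For $k\geq1$ let $j(k)$ be the integer $j$ with $2^j\leq k<2^{j+1}$. There are orthonormal vectors $h_k$ $(k\geq2)$ and numbers $a_j>0$ $(j\geq1)$ such that
\begin{equation}\label{four}
S\geq\sum_{k\geq2}a_{j(k)}h_kh_k^*,\qquad\sum_{j\geq1}\frac1{2^ja_j}<\infty.
\end{equation}
Indeed, if $S$ is compact, take its $k$-th eigenvector for $h_k$ and put $a_j=s_{2^{j+1}}$. The terms of the series in (a) with $j(k)=j+1$ then add up to at least $2^{-j-3}/a_j$. If $S$ is not compact, its spectral subspace for some $[a,\infty)$ with $a>0$ is infinite dimensional. In this case choose the $h_k$ in that subspace and put $a_j=a$.

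Define $t_j>0$ by $1/t_j=2^j\sum_{l\geq j}(2^la_l)^{-1}$. Then
$$
\frac1{t_j}=\frac1{a_j}+\frac1{2t_{j+1}}.
$$
Hence $t_j\leq a_j\leq\|S\|$, and $d_j=2t_{j+1}-t_j$ satisfies $a_jd_j=2t_jt_{j+1}>0$.

Let $\KK=\HH\oplus\ell^2$, let $g_1,g_2,\dots$ be the standard basis of $\ell^2$, and put $Q=[\,S^{1/2}\ \ 0\,]$. Define $\Delta$ on $\KK$ as follows. For $k\geq2$ and $j=j(k)$, it acts on the span of $h_k,g_k$ by the matrix
$$
\begin{pmatrix}0&\sqrt{a_jd_j}\\\sqrt{a_jd_j}&d_j\end{pmatrix}.
$$
This matrix has unit eigenvectors $u_k,v_k$ with eigenvalues $2t_{j+1}$ and $-t_j$. Further, put $u_1=g_1$ and $\Delta u_1=2t_1u_1$, and let $\Delta=0$ on the orthogonal complement of all these vectors. Then $\Delta$ is bounded and $Q\Delta Q^*=0$. By \eqref{four} we have $Q^*Q+\Delta\geq0$. Its square root $P$ satisfies $|PQ^*|=S=QQ^*$.

The triples $(u_k,v_{2k},v_{2k+1})$, $k\geq1$, together form an orthonormal basis of $(\ker\Delta)^\perp$. On the $k$-th triple $\Delta$ has eigenvalues $(2t,-t,-t)$ with $t=t_{j(k)+1}$. Let $\Omega$ be the identity on $\ker\Delta$ and the cyclic permutation
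$$u_k\mapsto v_{2k}\mapsto v_{2k+1}\mapsto u_k$$
on each triple. By Lemma~\ref{hollow}(i), $\Delta$ is $3$-hollow. Lemma~\ref{build} now gives $X_1,X_2,X_3$ with $|\sum X_i|=\sum|X_i|=S$.

If they were aligned, then $QE_i\Delta E_jQ^*=0$ for all $i,j$, and hence $Q\Delta\Omega Q^*=0$. By \eqref{four} each $h_k$ is orthogonal to $\ker S$, so it lies in the closure of $\ran Q^*$. Thus we would have $\langle\Delta\Omega h_2,h_4\rangle=0$. But $h_k=\alpha_ku_k+\beta_kv_k$ with $\alpha_k\beta_k\neq0$, and $\Omega h_2=\alpha_2v_4+\beta_2v_3$. Therefore $\langle\Delta\Omega h_2,h_4\rangle=-t_2\alpha_2\overline{\beta_4}\neq0$, a contradiction.
\end{proof}

For instance, (a) holds when $S$ is of trace class or $s_k=O(k^{-1}\log k)$. It fails when $s_k\sim k^{-1}(\log k)^2$, and for every noncompact $S$.

It remains to measure how far the triangle inequality can be reversed. This reduces to an energy problem on an interval, which we solve in the usual way, by exhibiting the equilibrium measure. Let $c_n$ be as in the Introduction, put $\theta=(n-1)/n$, and define $L>0$ by $\coth L=c_n$. For finite real measures on $[0,L]$ put
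$$\mathcal E(\mu,\nu)=\iint\sech(u-v)\,d\mu(u)\,d\nu(v).$$
This form is positive semidefinite, because
\begin{equation}\label{five}
\sech(u-v)=\sum_{k\geq0}(\tanh^ku\,\sech u)(\tanh^kv\,\sech v).
\end{equation}

\begin{lem}\label{energy}
Every probability measure $\mu$ on $[0,L]$ satisfies $\mathcal E(\mu,\mu)\geq\theta$. Moreover there is a probability measure $\nu$, with support $\{0,L\}$ if $n\geq3$ and $\{0,L/2,L\}$ if $n=2$, whose potential $\phi(u)=\int\sech(u-v)\,d\nu(v)$ equals $\theta$ on that support.
\end{lem}

\begin{proof}
It suffices to find such a $\nu$ with $\phi\geq\theta$ on $[0,L]$, for then
$$\mathcal E(\mu,\mu)\geq2\mathcal E(\mu,\nu)-\mathcal E(\nu,\nu)\geq\theta.$$
Put $y=\cosh(L/2)$ and $x=\cosh(u-L/2)\in[1,y]$. The measure $\nu_0$ with mass $1/2$ at each endpoint has potential $xy/(x^2+y^2-1)$.

If $n\geq3$, then $\cosh L=n/(n-2)$ and $y^2=(n-1)/(n-2)$. Take $\nu=\nu_0$. The concave function $x\mapsto xy-\theta(x^2+y^2-1)$ vanishes at $x=y$. It is nonnegative at $x=1$, since $\theta y\leq1$ amounts to $n^2-3n+1\geq0$. Hence it is nonnegative on $[1,y]$.

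If $n=2$, then $\cosh L=7+4\sqrt3$ and $y=1+\sqrt3$. Put $w=(3-\sqrt3)/6$, and let $\nu$ be $(1-w)\nu_0$ plus the mass $w$ at $L/2$. Comparing coefficients gives
$$
\phi-\frac12=\frac wx+\frac{(1-w)xy}{x^2+y^2-1}-\frac12
=\frac{(x-1)^2(y-x)}{2x(x^2+y^2-1)}.
$$
This is nonnegative on $[1,y]$ and vanishes at $x=1$ and $x=y$.
\end{proof}

\begin{thm}\label{const}
Let $n\geq2$. There exist $X_1,\dots,X_n\in B(\HH)$, not all zero, with
$$|X_1+\dots+X_n|\geq c\,(|X_1|+\dots+|X_n|)$$
if and only if $c\leq c_n$. For $n\geq3$ one can even achieve $\sum|X_i|=I$ and $\sum X_i=c_nI$.
\end{thm}

\begin{proof}
Suppose that such operators exist for some $c>c_n$. Take $P,Q,\Delta$ from Lemma~\ref{gram}. By Lemma~\ref{krein}(ii), $Q=PR$ with $0\leq R\leq c^{-1}I$. Put $G=P^*P$, which is nonzero. Then $\Delta=G-RGR$, and since $\|R\|<1$,
\begin{equation}\label{six}
G=\sum_{k\geq0}R^k\Delta R^k.
\end{equation}
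Thus $\Delta\neq0$, and Lemma~\ref{hollow}(ii) shows that $\min\sigma(\Delta)<0$. Rescaling the $X_i$, we may assume that $\min\sigma(\Delta)=-1/n=\theta-1$. The same lemma then gives $\Delta\leq\theta I$.

Choose a state on $B(\HH^n)$ taking the value $\theta-1$ at $\Delta$, and pass to its GNS representation. This preserves \eqref{six} and the operator inequalities for $G$, $R$ and $\Delta$. The cyclic unit vector $\xi$ satisfies $\Delta\xi=(\theta-1)\xi$, and so $\Delta\leq\theta I-\xi\xi^*$. Let $\mu$ be the spectral measure of $\operatorname{artanh}R$ with respect to $\xi$, and put $\zeta=(I-R^2)^{1/2}\xi$. By \eqref{six} and \eqref{five},
$$
0\leq\langle G\zeta,\zeta\rangle
\leq\theta\sum_{k\geq0}\|R^k\zeta\|^2-\sum_{k\geq0}|\langle R^k\zeta,\xi\rangle|^2
=\theta-\mathcal E(\mu,\mu).
$$
As $\theta<1$, the probability measure $\mu$ is not a point mass. It is supported in $[0,L']$, where $\coth L'=c$ and hence $L'<L$. Its image under $u\mapsto(L/L')u$ is therefore a probability measure on $[0,L]$ of energy strictly less than $\theta$. This contradicts Lemma~\ref{energy}.

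Conversely, take $\nu$ from Lemma~\ref{energy}. On the finite dimensional space $L^2(\nu)$ let $R$ be multiplication by $\tanh u$, let $\xi$ be the constant function $1$, and put $\Delta=\theta I-\xi\xi^*$. Define $G$ by \eqref{six}. By \eqref{five},
$$G=(I-R^2)^{-1/2}(\theta I-T)(I-R^2)^{-1/2},$$
where $T$ is the integral operator with kernel $\sech(u-v)$. This kernel is symmetric and positive, and $T\xi=\theta\xi$. Hence $\|T\|=\theta$ and $G\geq0$.

Put $P=G^{1/2}$ and $Q=PR$. Then $P^*P-Q^*Q=\Delta$ has spectrum $\{(n-1)/n,-1/n\}$; in particular $Q\neq0$. Since $0\leq R\leq c_n^{-1}I$, Lemmas~\ref{hollow}(iii) and~\ref{build} give operators $X_i$ with
$$
\sum X_i=PRP\otimes I\geq c_n\,PR^2P\otimes I=c_n\sum|X_i|\neq0.
$$
As $\sum X_i$ is positive, this is the required inequality.

If $n\geq3$, then $R=c_nR^2$, so equality holds. In this case $L^2(\nu)$ has dimension two and $\theta I-T$ is singular, so $G$ has rank one. The $X_i$ and their adjoints have ranges in $(\ran G)\otimes\HH$, and on this space $\sum|X_i|$ is a positive scalar. Restricting to it and rescaling proves the last assertion.
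\end{proof}

\end{document}
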